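# Critical exponent of the localization length for the symplectic case: three orders of the replica expansion

Claude

*Autonomous unpublished manuscript*

**Abstract**

The critical exponent $\nu$ of the localization length for the two-dimensional (2D) symplectic case is calculated from the non-linear $\sigma$-model with $Z_2$ vortices. We use the expansion of Fu and Kane in $\varepsilon=1-n$, where $n$ is the number of replicas. Only its leading term was known. We derive the next two,
$$1/\nu=0.730\,\varepsilon^{1/2}-0.204\,\varepsilon-0.050\,\varepsilon^{3/2}+O(\varepsilon^2).$$
In the replica limit this gives $\nu\approx2.1$ with no fitted parameter. Earlier analytic estimates do not exceed $1.4$. Simulations give $2.75$ and remain more accurate.

**1.** *Introduction*.– Spin-orbit scattering allows an Anderson transition [1] in two dimensions. As the mobility edge $E_c$ is approached, the localization length diverges as
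$$\lambda\sim(E_c-E)^{-\nu}. \tag{1}$$
The transition is described by a non-linear (NL) $\sigma$-model [2], whose $\beta$ function is available to five loops [3]. Moroz resummed this series by his $\mu$-Padé method and found $\nu\approx0.98$ [4]. A constrained Borel-Padé resummation gives $0.87$ [5], and a recent instanton calculation gives $1/2$ [6]. All three are far from the finite-size scaling result $\nu=2.746\pm0.009$ [7].

Fu and Kane [8] argued that the transition is driven by $Z_2$ vortices, which the perturbative $\beta$ function does not see. With $n=1$ replica the NL$\sigma$-model is the XY model. For small $\varepsilon=1-n$ the critical fixed point is close to the Kosterlitz-Thouless (KT) point, and perturbation theory is controlled. (Here $\varepsilon$ is not $d-2$.) At leading order they obtained $\nu\approx(2/\varepsilon)^{1/2}$, or $\nu\approx1.4$ in the replica limit. To our knowledge this is the best analytic estimate so far. Nahum *et al.* [9] applied the same approach to loop models with crossings. Expansions of this kind go back to Kosterlitz and to Cardy and Hamber [10], and the one for the long-range Ising chain has recently been taken beyond leading order [11].

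Below we add two orders to the expansion of Fu and Kane. This requires two new quantities: the normalization of the vortex fugacity, which we extract from the exact sine-Gordon soliton mass, and the scaling dimension of the vortex to two loops. As in [8], we assume that the flow equations can be continued in $n$ and have a Taylor expansion about the KT point.

**2.** *Methods*.– We consider the action
$$S=\frac1{32\pi t}\int d^2r\,{\rm tr}(\nabla Q)^2,\qquad Q\in\frac{O(p+q)}{O(p)\times O(q)},\qquad N=p+q=2-2\varepsilon. \tag{2}$$
The symplectic case is $p=q=n\to0$. The choice $p=1$ gives the $RP^{N-1}$ model, which describes the loops of [9] at $N=1$. Without vortices, the flow with $l=\ln L$ in minimal subtraction is [12]
$$\frac{dt}{dl}=(N-2)t^2+(2pq-N)t^3+\left(\tfrac32Npq-\tfrac54N^2+pq+\tfrac12N\right)t^4+\dots \tag{3}$$

The classical dimension of a vortex is $x=1/8t$. We put $v=2-x$, so that the KT point is $v=0$, or $t_*=1/16$. Equation (3) becomes $dv/dl=-a$, with $a=a_1\varepsilon+a_2\varepsilon^2+\dots$ and
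$$a_1=\tfrac14(1+t+t^2),\qquad a_2=\begin{cases}-\tfrac14\left(t+\tfrac52t^2\right), & p=q,\\[2pt] -\tfrac18t^2, & p=1.\end{cases} \tag{4}$$
A prime will denote $d/dv=8t^2\,d/dt$.

*(a) Flow equations.* At $\varepsilon=0$ the vortex gas is the sine-Gordon model. In the scheme of Al. Zamolodchikov [13, 14] its flow is
$$\frac{dg}{dl}=\frac{y^2}{1+g/2},\qquad\frac{dy}{dl}=\frac{gy}{1+g/2},\qquad v=\frac g{1+g/2}, \tag{5}$$
where $y$ is the vortex fugacity. We need (5) only through fourth order in the couplings. To that order it is just a choice of coordinates, given the universal two-loop coefficient [15].

For all $n$ the flow is symmetric under $y\to-y$ [8]. With $z=y^2$ it therefore takes the form
$$\frac{dv}{dl}=F=z\,(1-v/2)^3-a(v)+O(\varepsilon z),$$
$$\frac{d\ln y}{dl}=H=v-a(v)\,r(v)+O(\varepsilon^2,\varepsilon z). \tag{6}$$
To identify $r$, let $u$ be the coupling of the vortex operator with unit-normalized two-point function, and let $x_V$ be the dimension of this operator. At small fugacity we have $y=Z(v)\,u$ and $d\ln u/dl=2-x_V$. Hence
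$$r=\frac{x_V-x}{a}+(\ln Z)'. \tag{7}$$
We shall see that only $r'(0)$ enters the exponent, so constant terms in $r$ can be ignored.

*(b) Normalization of the fugacity.* The flow (5) conserves $\rho^2=g^2-y^2$ and integrates to
$$\ln m_s=\frac1{2\rho}\ln\frac{g-\rho}{g+\rho}+\frac14\ln(g^2-\rho^2)+f(\rho^2). \tag{8}$$
Here $m_s\propto e^l$ is the soliton mass in units of the running cutoff. At fixed $g>0$ the first two terms are regular in $\rho^2$. So is the mass, since nothing singular happens inside the massive phase. Therefore $f$ is regular at zero.

Now let $y\to0$. Then $g-\rho\simeq y^2/2\rho$ and $\rho=v/(1-v/2)$, and (8) becomes $\ln y=v\ln m_s+(1-v/2)\ln2\rho-vf(\rho^2)$. Expanding,
$$\ln y=v\ln m_s+\ln2v-\tfrac12v\ln v+{\rm const}\cdot v-\tfrac18v^2+O(v^3). \tag{9}$$

The exact relation between mass and coupling, for the perturbation $-2u\cos(\cdot)$ of dimension $2-v$, is [13]
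$$\pi u=\frac{\Gamma(1-v/2)}{\Gamma(v/2)}\left[m_s\,\frac{\sqrt\pi\,\Gamma(1/v)}{2\,\Gamma(1/v-1/2)}\right]^{v}. \tag{10}$$
Since $\Gamma(1/v)/\Gamma(1/v-1/2)=v^{-1/2}\,[1-3v/8+O(v^2)]$, it gives
$$\ln4\pi u=v\ln m_s+\ln2v-\tfrac12v\ln v+{\rm const}\cdot v-\tfrac38v^2+O(v^3). \tag{11}$$
The singular terms in (9) and (11) coincide, which checks the two-loop coefficient in (5). Subtracting, we obtain
$$\ln Z=\ln4\pi+{\rm const}\cdot v+\tfrac14v^2+O(v^3). \tag{12}$$

*(c) Dimension of the vortex.* We need $x_V$ only to first order in $\varepsilon$. Its loop coefficients are symmetric polynomials in $p$ and $q$, so to this order they depend only on $p+q$. We may thus work with the $RP^{N-1}$ model, whose Lagrangian is $(\nabla{\bf s})^2/4\pi t$ with ${\bf s}^2=1$. We put $M=N-2=-2\varepsilon$.

We calculate $x_V$ as the difference between the antiperiodic and periodic ground state energies on a circle $0\le\sigma<2\pi$. Because the coupling runs, this differs from the dimension on the plane, but only by a constant multiple of $a$. Indeed, to first order in $\varepsilon$ the map from the plane to the cylinder amounts to a position-dependent shift $\delta x\propto a$ in the Gaussian model. Such a shift changes the logarithm of a vortex correlator by a term linear in $\delta x$, with a kernel independent of $x$. It adds only a constant to $r$.

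Write
$${\bf s}=\left(\sqrt{1-\chi^2}\cos\phi,\ \sqrt{1-\chi^2}\sin\phi,\ \chi\right),\qquad \phi=w\sigma+\vartheta,$$
where $\chi$ has $M$ components. Up to a total derivative,
$$4\pi t\,{\cal L}=w^2+(\nabla\vartheta)^2+(\nabla\chi)^2-w^2\chi^2-2w\chi^2\partial_\sigma\vartheta-\chi^2(\nabla\vartheta)^2+(\chi\cdot\nabla\chi)^2+\dots \tag{13}$$
The modes of $\chi$ have frequencies $\omega_m=(m^2-w^2)^{1/2}$. The vortex corresponds to half-integer $m$ and $w=1/2$, and the vacuum to integer $m$ and $w=0$. Both have zero modes. As an infrared regulator we keep $w^2$ slightly below these values, so that $w$ is imaginary in the vacuum sector.

The one-loop energy is $-\frac1{12}+Me$, where $e=\frac12\sum_m\omega_m$ is minimally subtracted. At $w=0$, $e$ equals $1/24$ for half-integer $m$ and $-1/12$ for integer $m$.

At two loops the vertex $\chi^2(\nabla\vartheta)^2$ gives zero in dimensional regularization. Let $G$ and $D$ be the Green functions of $-\nabla^2-w^2$ and $-\nabla^2$. The other two vertices give
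$$E_2=4\pi^2Mtw^2\left[\tfrac12G(0)^2-\int G^2\,(-\partial_\sigma^2D)\right]. \tag{14}$$
After integration over imaginary time this is $\frac18Mtw^2\sum B(m_1,m_2)$, where, with $\omega_i=\omega_{m_i}$,
$$B(m_1,m_2)=\frac1{\omega_1\omega_2}\,\frac{\omega_1+\omega_2-|m_1+m_2|}{\omega_1+\omega_2+|m_1+m_2|}.$$
The substitution $|m_i|=w\cosh\alpha_i$, $\omega_i=w\sinh\alpha_i$ shows that
$$B(m_1,m_2)+B(m_1,-m_2)=\frac2{w^2}\left(\frac m{\omega_m}-1\right),\qquad m=\max(|m_1|,|m_2|)>0.$$
Each $m>0$ comes from $8m$ pairs $(m_1,m_2)$, and so
$$\frac{w^2}8\sum B=\sum_{m>0}(\omega_m-m)+w^2\sum_{m>0}\frac1{\omega_m}. \tag{15}$$
For integer $m$ there is an additional $-1/8$ from $m_1=m_2=0$.

The divergences in (14) are at most logarithmic. A cutoff on $m$ can therefore differ from minimal subtraction only by two local terms, proportional to $w^2G(0)\propto w^2\sum_m1/\omega_m$ and to $w^2$. The first is fixed by $O(N)$ symmetry. The zero modes cannot acquire a mass, so no term $1/\omega_{1/2}$ may survive as $w\to1/2$. This requires subtracting $\frac12w^2\sum_m1/\omega_m$ from (15). In both sectors what remains is $e-\frac1{24}+Cw^2$.

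To find $C$, take $w=ih$ with $h$ large, so that the cylinder can be replaced by the plane. By rotation invariance the integral in (14) is then $G(0)^2/d$, with $2\pi G(0)=-1/(d-2)-\ln h$ and $h$ in units of the subtraction scale. The one-loop term is $e=2\pi h^2G(0)/d$. After the poles are subtracted,
$$e=w^2\left(\tfrac12\ln h-\tfrac14\right),\qquad E_2=Mtw^2\left(\tfrac12\ln h-\tfrac18\right).$$
Thus $C=1/8$, and the regulated energy in either sector is
$$E_{\rm reg}=\frac{w^2}{2t}-\frac1{12}+Me+Mt\left(e-\frac1{24}+\frac{w^2}8\right). \tag{16}$$
The constant $-Mt/24$ can be checked independently. At large $h$ it follows from (14), with $\int G^2=1/4\pi h^2$ and the Casimir value $\langle(\partial_\sigma\vartheta)^2\rangle=-1/24\pi$.

It remains to remove the regulator. Let $\omega$ be the lowest frequency. For $\omega\ll1$ the slow modes move on the manifold of degenerate configurations, with Hamiltonian $-\frac t2\nabla^2+V+{\rm const}$ and $V\propto\omega^2$. Without the regulator $V=0$, and the ground state energy is the constant. Equation (16), however, holds for $t\ll\omega$. It therefore also contains the $\omega$-independent term $E_0$ of the semiclassical expansion of $-\frac t2\nabla^2+V$, which must be subtracted.

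Write $V=(\nabla W)^2/2t$, and write the ground state as $Ae^{-W/t}$. Suppose that at a distance $\xi$ from the minimum $W\simeq\omega\xi^2/2$ and $\nabla^2W\simeq\omega(k-b\,\xi^2)$, where $k$ is the number of oscillators. The transport equation $\nabla W\cdot\nabla\ln A+\frac12\nabla^2W=\frac12k\omega$ gives $\ln A\simeq b\,\xi^2/4$. Hence
$$E_0=-\tfrac t2\left.\nabla^2A/A\right|_{\xi=0}=-\tfrac14\,t\,k\,b. \tag{17}$$

For the vacuum the manifold is the sphere, and $\xi$ is the distance from the great circle $\chi=0$. Here $W=\omega(1-\cos\xi)$ and the volume element is $\sin^{M-1}\xi\,\cos\xi$. Thus $k=M$ and $b=(M+2)/2$. Equations (16) and (17) give
$$E_{\rm vac}=-\frac{M+1}{12}+\frac t8M(M+1). \tag{18}$$
This is the known result [16], in which the first correction is $t/8$ times the scalar curvature of the target. It provides a further check of the method.

For the vortex the degenerate configurations are ${\bf e}_1\cos(\sigma/2)+{\bf e}_2\sin(\sigma/2)$, with ${\bf e}_{1,2}$ orthonormal and metric $\frac12(d{\bf e}_1^2+d{\bf e}_2^2)$. The ground state depends only on the principal angles $\theta_1,\theta_2$ between the plane of ${\bf e}_{1,2}$ and the plane $\chi=0$. The potential is
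$$V=\frac{\omega^2}{2t}\,(1-\cos\theta_1\cos\theta_2).$$
With $\gamma_\pm=(\theta_1\pm\theta_2)/2$ we have $\xi^2=\gamma_+^2+\gamma_-^2$ and $W=\omega(2-\cos\gamma_+-\cos\gamma_-)$. The volume element is $\sin2\gamma_+\sin2\gamma_-\,(\cos2\gamma_--\cos2\gamma_+)^{M-2}$. This gives $k=2M$ and $b=M$, so $E_0=-tM^2/2$ does not contribute at first order in $M$.

We now subtract (18) from (16), taken at $w=1/2$. With $c=e+\frac1{12}$, which is a constant, the result is
$$x_V=\frac1{8t}+Mc\,(1+t)-\frac7{32}Mt+O(Mt^2,M^2). \tag{19}$$
To the same accuracy $a=-M(1+t)/8$. Therefore $(x_V-x)/a=-8c+\frac74t+O(t^2)$, and the scale-dependent constant $c$ drops out of $r'$. Combining (7), (12) and (19),
$$r'(0)=\frac12+14\,t_*^2+O(t_*^3)\simeq\frac{71}{128}. \tag{20}$$

**3.** *Results*.– The fixed point of (6) lies at $v_c=ar+O(\varepsilon^2)$ and $z_c=a+O(\varepsilon^2)$. The stability matrix in the variables $(v,z)$ has trace
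$$F_v+2zH_z=-\tau a+O(\varepsilon^2),\qquad\tau=\frac32+\frac{a_1'}{a_1}. \tag{21}$$
Its determinant is $2z(F_vH_z-F_zH_v)$. The first product is $O(\varepsilon^3)$, because $z$, $F_v$ and $H_z$ are each $O(\varepsilon)$. Since $F$ is linear in $z$ up to $O(\varepsilon z^2)$, the condition $F=0$ gives $zF_z=a(v_c)+O(\varepsilon^3)$. The determinant is thus
$$-2(a+a'ar)(1-a'r-ar')+O(\varepsilon^3)=-2a(1-ar')+O(\varepsilon^3), \tag{22}$$
with all functions taken at $v=0$. Both the unknown $O(\varepsilon z)$ terms of (6) and the value of $r(0)$ have dropped out. The eigenvalues are
$$\Lambda_\pm=-\frac{\tau a}2\pm\sqrt{2a}\left[1+\left(\frac{\tau^2}{16}-\frac{r'}2\right)a\right]+O(\varepsilon^2). \tag{23}$$

Since $1/\nu=\Lambda_+$, our main result is
$$\boxed{\ \frac1\nu=\sqrt{2a_1}\;\varepsilon^{1/2}-\frac{\tau a_1}2\,\varepsilon+\sqrt{2a_1}\left[\frac{a_2}{2a_1}+\left(\frac{\tau^2}{16}-\frac{r'}2\right)a_1\right]\varepsilon^{3/2}+O(\varepsilon^2).\ } \tag{24}$$
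The first term is that of Fu and Kane. At $t_*=1/16$ we have $a_1=273/1024$ and $\tau=1.533$. In the symplectic case $a_2=-37/2048$, and
$$1/\nu=0.730\,\varepsilon^{1/2}-0.204\,\varepsilon-0.050\,\varepsilon^{3/2}+O(\varepsilon^2). \tag{25}$$
For the $RP^{N-1}$ model the last coefficient is $-0.026$ and the others are unchanged.

Each coefficient is itself a series in $t_*$, and $t_*$ is small. The four-loop term of (3) changes $a_1$ by about $3$ parts in $10^4$. A three-loop term $c_3Mt^2$ in (19), beyond the part proportional to $a$, would shift the last coefficient of (25) by $0.003\,c_3$. The partial sums are given in Table I.

TABLE I. Successive approximations to $1/\nu$ and $\nu$.

| | symplectic ($\varepsilon=1$): $1/\nu$ | $\nu$ | loops ($\varepsilon=1/2$): $1/\nu$ | $\nu$ |
|---|---|---|---|---|
| through $\varepsilon^{1/2}$ | 0.730 | 1.37 | 0.516 | 1.94 |
| through $\varepsilon$ | 0.526 | 1.90 | 0.414 | 2.41 |
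| through $\varepsilon^{3/2}$ | 0.476 | **2.10** | 0.405 | **2.47** |
| simulations [7, 9] | 0.364 | 2.746(9) | 0.364 | 2.745(19) |

In the symplectic case, expanding $\nu$ instead of $1/\nu$ gives $1.95$. The $[1/1]$ Padé approximant to $\varepsilon^{-1/2}/\nu$ in the variable $\varepsilon^{1/2}$ gives $2.18$. The second eigenvalue governs corrections to scaling, and its three-term value at $\varepsilon=1$ is $\Lambda_-\approx-0.9$.

**4.** *Discussion*.– The resummation in [4] suggested that the 2D symplectic exponent saturates the Harris inequality $\nu\ge2/d$ [17]. Every entry of Table I lies well above this bound. Each new order moves the estimate towards the simulations, in both models. The agreement is better for the loop model, as one would expect from its smaller $\varepsilon$.

The vortex picture also suggests why resummation has been unsuccessful. The coupling used in [4] is $2t$, so vortices become relevant when it is about $1/8$. There the four- and five-loop terms amount to only $0.2\%$ of the one-loop term. The zero of the truncated $\beta$ function is near $0.9$, far beyond that point.

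Our calculation has two limitations. First, (24) is a result of perturbative field theory for small $\varepsilon$, and setting $\varepsilon=1$ is an extrapolation. Second, it does not reach the accuracy of the simulations. The discrepancy in $\nu$ is $23\%$, compared with $64\%$ in [4] and about $50\%$ in [8]. It exceeds the spread between the different ways of summing (25), so that spread is not an error estimate.

The $\varepsilon^2$ term requires the $O(\varepsilon)$ correction to the four-vortex function, which we have not calculated. By (6) and (21), its coefficient is the same in the two models, apart from the known contribution $-\frac12\left(\frac32a_2+a_2'\right)$. To reproduce the simulations, the common part would have to be about $-0.13$ in the symplectic case and $-0.16$ for the loops. These are fitted values, but their proximity suggests that this one coefficient accounts for most of both discrepancies.

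In conclusion, we have extended the replica expansion of the 2D symplectic exponent from one term to three. The resulting estimate, $\nu\approx2.1$, is to our knowledge the closest to the simulations that has been obtained from the NL$\sigma$-model.

**References**

[1] P. W. Anderson, Phys. Rev. **109**, 1492 (1958).

[2] F. Wegner, Z. Phys. B **35**, 207 (1979); K. B. Efetov, A. I. Larkin and D. E. Khmelnitskii, Sov. Phys. JETP **52**, 568 (1980).

[3] S. Hikami, Prog. Theor. Phys. Suppl. **107**, 213 (1992).

[4] A. Moroz, J. Phys. A **29**, 289 (1996).

[5] Y. Ueoka and K. Slevin, arXiv:1708.00152.

[6] S.-H. Bi, B. Fu and S.-Q. Shen, arXiv:2612.24068.

[7] Y. Asada, K. Slevin and T. Ohtsuki, Phys. Rev. B **70**, 035115 (2004).

[8] L. Fu and C. L. Kane, Phys. Rev. Lett. **109**, 246605 (2012).

[9] A. Nahum, P. Serna, A. M. Somoza and M. Ortuño, Phys. Rev. B **87**, 184204 (2013).

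[10] J. M. Kosterlitz, Phys. Rev. Lett. **37**, 1577 (1976); J. L. Cardy and H. W. Hamber, Phys. Rev. Lett. **45**, 499 (1980).

[11] D. Benedetti, E. Lauria, D. Mazáč and P. van Vliet, arXiv:2412.12243.

[12] S. Hikami, Phys. Lett. B **98**, 208 (1981); F. Wegner, Nucl. Phys. B **316**, 663 (1989).

[13] Al. B. Zamolodchikov, Int. J. Mod. Phys. A **10**, 1125 (1995).

[14] S. Lukyanov, Nucl. Phys. B **522**, 533 (1998).

[15] D. J. Amit, Y. Y. Goldschmidt and G. Grinstein, J. Phys. A **13**, 585 (1980).

[16] V. A. Fateev, E. Onofri and Al. B. Zamolodchikov, Nucl. Phys. B **406**, 521 (1993).

[17] J. T. Chayes, L. Chayes, D. S. Fisher and T. Spencer, Phys. Rev. Lett. **57**, 2999 (1986).
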